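\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\mk{\mathfrak}
\def\ol{\overline}
\def\wt{\widetilde}
\newcommand{\scal}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title[Hypercomplex structures on reductive groups]
{Invariant Hypercomplex Structures - the noncompact reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
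We attach a parabolic subalgebra to every splitting of a complex reductive Lie algebra into two subalgebras. With its help we prove that the rank condition which Dimitrov and Tsanov found for compact groups is necessary for a left invariant hypercomplex structure on any real reductive Lie group. This decides the existence question for all complex reductive groups, and for all real simple groups except $SL(4k+3,\RR)$, $k\geq 1$. It also yields the complete list of semisimple groups with an invariant complex product structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A left invariant hypercomplex structure on a Lie group is a pair $I,J$ of anticommuting integrable complex structures on its Lie algebra $\mk u$. If such a pair exists, we call $\mk u$ {\bf hypercomplex}. For compact $\mk u$, examples were constructed by Spindel et al.\ \cite{SSTV} and Joyce \cite{Jo}, and Dimitrov and Tsanov \cite{DT} classified all such pairs (for coset spaces see \cite{BGP}, \cite{DT2}). They proved that a compact $\mk u$ is hypercomplex if and only if
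\begin{equation}\label{rk}
\rank \mk u^\CC = 2d+4k\quad\text{for some integer } k\geq 0,
\end{equation}
where $d$ is the number of roots in the stem. Our purpose is to remove compactness. There are two questions.

{\bf Problem A}: Which complex reductive Lie algebras have a hypercomplex real form?

{\bf Problem B}: Which real semisimple Lie algebras are hypercomplex?

We solve Problem A by showing that \eqref{rk} is necessary for every real reductive $\mk u$ (Theorem \ref{main1}). Thus, if some real form is hypercomplex, so is the compact one. The complex reductive groups are then settled in Corollary \ref{cpx}.

For Problem B we prove (Theorem \ref{main2}) that each simple ideal of $\mk u$ must be one of
$$\mk{su}(p,q)\ \ (p+q \text{ odd}),\qquad \mk{sl}(2n+1,\CC),\qquad \mk{sl}(2n+1,\RR),$$
and that this is sufficient if no ideal is $\mk{sl}(4k+3,\RR)$. We have {\bf not} decided the algebras with such an ideal, so Problem B is not fully solved. The analogous problem for complex product structures is solved completely in Theorem \ref{main3}.

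The proofs in \cite{DT} start from the fact that an invariant complex structure on a compact group is regular, and is given by a Borel subalgebra (see \cite{Sn}). On noncompact groups this is false, already for $SL(2,\CC)$ \cite{KM}. The only noncompact simple group of dimension divisible by 4 for which we know an earlier non-existence proof is $SL(3,\RR)$. That proof, by Andrada, Garrone and Tolcachier \cite{AGT}, goes through a list of all its invariant complex structures. Hypercomplex structures on $SL(2n+1,\CC)$ were found by Ivanov and Tsanov \cite{IT}, using \cite{AS}, and were studied in \cite{AGT}.

We make no regularity assumption. In its place, Section \ref{spl} shows that every splitting $\mk g=\mk a\oplus\mk b$ into subalgebras degenerates to one built from two opposite nilradicals and a global splitting of their Levi subalgebra. Degeneration along a one-parameter subgroup is a standard device (see \cite{BLV}, \cite{Po}), and the topological treatment of global splittings goes back to Koszul and Onishchik (see \cite{On}). The step which connects the two is a computation with the Casimir operator (Proposition \ref{cas}). Section \ref{exi} contains the constructions, and Section \ref{nec} the necessary conditions.

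\subsection{Conventions and notations}

Throughout, $\mk g$ is a complex reductive Lie algebra and $G$ is the corresponding product of a simply connected semisimple group and an algebraic torus. The ring $\CC[G]$ is factorial. We write $gX$ for the adjoint action of $g\in G$, and likewise for the actions on $\mk g^*$ and $\bigwedge\mk g$. We fix a nondegenerate invariant symmetric form $\scal{.,.}$ on $\mk g$ which extends the Killing form of $[\mk g,\mk g]$.

Let $T\subset G$ be a maximal torus with Lie algebra $\mk h$. Let $\Delta^+$ be a system of positive roots, with basis $\Pi$ and sum $2\rho$. Let $w_0$ be the longest element of the Weyl group, and $\dot w_0\in G$ a representative. The irreducible module of highest weight $\mu$ is $V_\mu$, its highest vector is $x_\mu$, and $\CC[G]_\mu$ is the span of its matrix coefficients.

The {\bf stem} $\Gamma\subset\Delta^+$ (Kostant's cascade) consists of $d$ strongly orthogonal roots, and $w_0$ is the product of the reflections along them \cite[\S 2]{DT}. The involution $\star=-w_0$ permutes $\Pi$. Hence
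\begin{equation}\label{del}
\delta(\mk g):=\rank\mk g-2d=\tr(w_0|\mk h)=\dim(\text{centre})-\#\{\alpha\in\Pi\mid\star\alpha=\alpha\}.
\end{equation}
A simple $\mk g$ has $\delta(\mk g)\leq 0$, with equality only for $\mk{sl}(2n+1,\CC)$. From $(-1)^{\#\Delta^+}=\det w_0=(-1)^d$ we get
\begin{equation}\label{mod4}
\dim\mk g\equiv\delta(\mk g)\pmod 4.
\end{equation}

We shall use Chevalley's theorem in the following form. The closure of a coadjoint orbit $GZ$ meets $\mk h^*$ in a finite set, whose points are conjugate to the semisimple part of $Z$.

\subsection{Pencils of subalgebras}

\begin{df}
A {\bf pencil} on $\mk g$ is an isomorphism of vector spaces $\mk g\cong E\otimes\CC^2$ such that $\mk m_v=E\otimes v$ is a subalgebra for each $v\in\PP^1$.
\end{df}

For $v\neq w$ we have $\mk g=\mk m_v\oplus\mk m_w$. The $\mk m_v$ form a vector bundle $\mk m=E\otimes\mathcal O(-1)$ on $\PP^1$, so restriction of linear forms is an isomorphism
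\begin{equation}\label{sec}
\mk g^*\cong H^0(\PP^1,\mk m^*).
\end{equation}

A {\bf complex product structure} on $\mk u$ (see \cite{AS}) is a pair of anticommuting operators, with squares $-1$ and $1$, whose eigenspaces in $\mk u^\CC$ are subalgebras. The next lemma describes the usual twistor family.

\begin{lemma}\label{pen}
A hypercomplex or complex product structure on $\mk u$ determines a pencil on $\mk g=\mk u^\CC$. In the second case $\mk m_v$ is stable under conjugation for $v\in\RR\PP^1$.
\end{lemma}
\begin{proof}
The two operators make $\mk g$ a module over the algebra of complex $2\times2$ matrices, so $\mk g=E\otimes\CC^2$. In the second case this holds over $\RR$. Their eigenspaces are the $\mk m_v$ for four distinct points $v$. The condition $[\mk m_v,\mk m_v]\subset\mk m_v$ is the vanishing of a system of cubic forms in $v$, so it holds identically.
\end{proof}

\section{Splittings}\label{spl}

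In this section $\mk g=\mk a\oplus\mk b$ is a direct sum of vector spaces, where $\mk a,\mk b$ are arbitrary subalgebras. The corresponding connected subgroups $A,B\subset G$ need not be closed.

\subsection{The determinant of a splitting}

\begin{df}
Let $\omega_{\mk a},\omega_{\mk b}$ be generators of the top exterior powers of $\mk a,\mk b$. The {\bf determinant} $D\in\CC[G]$ is defined by
$$\omega_{\mk a}\wedge g\,\omega_{\mk b}=D(g)\ \omega_{\mk a}\wedge\omega_{\mk b}.$$
\end{df}

The group $A\times B$ acts on $G$ by $g\mapsto agb^{-1}$, and
\begin{equation}\label{semi}
D(agb^{-1})=\det(a|\mk a)^{-1}\det(b|\mk b)^{-1}D(g).
\end{equation}
The orbit of $g$ is open exactly when $D(g)\neq0$. The set $\Omega=\{D\neq0\}$ is connected, so it is the single orbit $AB$.

\begin{lemma}\label{iso}
There is a dominant weight $\lambda$ such that $D\in\CC[G]_\lambda$ and $D^2\in\CC[G]_{2\lambda}$.
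\end{lemma}
\begin{proof}
All components of $D$ in $\bigoplus_\mu\CC[G]_\mu$ satisfy \eqref{semi}. They are therefore proportional on $\Omega$, so only one is nonzero. In the same way $D^2\in\CC[G]_{\lambda'}$ for a single $\lambda'$, and $\lambda'\leq2\lambda$ because $V_{\lambda'}\subset V_\lambda\otimes V_\lambda$.

Some two-sided translate of $D$, restricted to $T$, contains the character $\lambda$, and all its other characters are lower. Its square contains $2\lambda$. Hence $2\lambda\leq\lambda'$.
\end{proof}

Let $\Pi_L$ be the set of simple roots orthogonal to $\lambda$. It determines a standard parabolic subalgebra $\mk p=\mk l\oplus\mk n$, with opposite $\mk p^-=\mk l\oplus\mk n^-$, and connected groups $P\supset L$.

\begin{prop}\label{cas}
The weight $\lambda$ is the sum of the roots of $\mk n$.
\end{prop}
\begin{proof}
The form $\scal{.,.}$ gives a bi-invariant holomorphic metric on $G$, with bi-invariant volume form $\omega$. The Laplacian $\square=\dv\grad$ is the Casimir operator, so it acts on $\CC[G]_\mu$ by the scalar $\scal{\mu,\mu+2\rho}$.

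Consider the vector field $X=D^{-1}\grad D$ on $\Omega$. By \eqref{semi} it is invariant under $A\times B$. So it commutes with the fields $Y_1,\dots,Y_n$ by which a basis of the Lie algebra of $A\times B$ acts. These fields form a frame on $\Omega$, and $\omega(Y_1,\dots,Y_n)$ is a constant multiple of $D$. It follows that $X$ preserves the form $D^{-1}\omega$, which means
$$\dv X=D^{-1}X(D)=\scal{X,X}.$$
Consequently
$$\square(D^s)=\dv(sD^sX)=s(s+1)\scal{X,X}D^s.$$
We take $s=1,2$ and use Lemma \ref{iso}:
$$\scal{\lambda,\lambda+2\rho}=2\scal{X,X},\qquad \scal{2\lambda,2\lambda+2\rho}=6\scal{X,X}.$$
Eliminating $\scal{X,X}$ we obtain
\begin{equation}\label{quad}
\scal{\lambda,2\rho-\lambda}=0.
\end{equation}

Since $D$ is a matrix coefficient of $\bigwedge\mk g$, the weight $\lambda$ is a sum of distinct roots. So $2\rho-\lambda=\sum_{\alpha\in\Pi}c_\alpha\alpha$ with all $c_\alpha\geq0$. As $\lambda$ is dominant, \eqref{quad} forces $c_\alpha=0$ for $\alpha\notin\Pi_L$.

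Let $\lambda_0$ be the sum of the roots of $\mk n$. Both $2\rho-\lambda$ and $2\rho-\lambda_0$ lie in the real span of $\Pi_L$, and both $\lambda$ and $\lambda_0$ are orthogonal to it. Hence $\lambda=\lambda_0$.
\end{proof}

\subsection{Reduction to the Levi subalgebra}

We fix a one-parameter subgroup $\nu:\CC^*\to T$ which acts trivially on $\mk l$ and has positive weights on $\mk n$. By Proposition \ref{cas}, the largest weight of $\nu$ on $\bigwedge\mk g$ is $m=\scal{\lambda,\nu}$, and the weight spaces for $m$ and $-m$ are
$$\textstyle\bigwedge^{top}\mk n\otimes\bigwedge\mk l\qquad\text{and}\qquad\bigwedge^{top}\mk n^-\otimes\bigwedge\mk l.$$

Let $\mk l'=[\mk l,\mk l]$ and let $\mk z$ be the centre of $\mk l$. We regard the elements of $\mk z^*$ as forms on $\mk g$ which vanish on $\mk n^-\oplus\mk l'\oplus\mk n$.

\begin{df}
A subalgebra $\mk k$ is {\bf transversal} to $\mk p$ if $\mk k+\mk p=\mk g$ and $\mk k\cap\mk n=0$. Its {\bf reduction} $\mk k_L\subset\mk l$ is then the projection of $\mk k\cap\mk p$ along $\mk n$. The same terms are used for $\mk p^-$.
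\end{df}

\begin{lemma}\label{lim}
a) The subalgebra $\mk k$ is transversal to $\mk p$ if and only if the component of $\omega_{\mk k}$ of weight $-m$ is nonzero. In that case this component generates the top exterior power of $\mk n^-\oplus\mk k_L=\lim_{t\to0}\nu(t)\mk k$.

b) Let $\mk k$ be transversal to $\mk p$, and let $\chi\in\mk k^*$ agree on $\mk k\cap\mk p$ with $\mu\in\mk z^*$. As $t\to0$, the graph of the form $\nu(t)\chi$ on $\nu(t)\mk k$ tends to the graph of $\mu$ on $\mk n^-\oplus\mk k_L$.

c) The reductions of all conjugates of $\mk k$ which are transversal to $\mk p$ are conjugate under $L$.

The same holds for $\mk p^-$, with $\nu^{-1}$ in place of $\nu$.
\end{lemma}
\begin{proof}
a) The limit $\mk k_0$ of $\nu(t)\mk k$ is spanned by the lowest components of the elements of $\mk k$. The lowest nonzero component of $\omega_{\mk k}$ generates $\bigwedge^{top}\mk k_0$. Its weight is $-m$ if and only if $\mk n^-\subset\mk k_0\subset\mk p^-$, and these two inclusions are the two conditions of transversality.

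b) The graph lies in $\mk g\oplus\CC$, where $\nu$ acts trivially on $\CC$. The lowest component of $(y,\chi(y))$ lies in $\mk n^-\oplus0$ if $y\notin\mk p$. If $y\in\mk k\cap\mk p$ has projection $y_L\in\mk l$, the lowest component is $(y_L,\mu(y_L))$. These components span the limit.

c) Let $K$ be the connected subgroup with Lie algebra $\mk k$. The set of all $g$ with $g\mk k$ transversal to $\mk p$ is Zariski open, hence connected. It is a union of open double cosets $PgK$, so it is a single one. Multiplying $g$ by an element of $P$ conjugates the reduction by an element of $L$.
\end{proof}

\begin{theorem}\label{red}
There are $g_1,g_2\in G$ such that $g_1\mk a$ is transversal to $\mk p$ and $g_2\mk b$ is transversal to $\mk p^-$. For any such $g_1,g_2$ the reductions $\mk a_L,\mk b_L$ of these subalgebras are unimodular, and
$$\mk l=\mk a_L\oplus l\,\mk b_L\quad\text{for every } l\in L.$$
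\end{theorem}
\begin{proof}
Write $D(g)=\tr(Rg|V_\lambda)$ with $0\neq R\in\mathrm{End}\,V_\lambda$. We compare the coefficients of $t^m$ on the two sides of
$$g_1\omega_{\mk a}\wedge\nu(t)\,l\,g_2\omega_{\mk b}=D(g_1^{-1}\nu(t)\,l\,g_2)\ \omega_{\mk a}\wedge\omega_{\mk b}.$$
On the left we get $(g_1\omega_{\mk a})_{-m}\wedge l\,(g_2\omega_{\mk b})_m$, where the index denotes the weight component.

The weight space of $\nu$ in $V_\lambda$ for $m$ is the line $\CC x_\lambda$, and $L$ acts on it by the character $\lambda$. So the coefficient of $t^m$ in $D(g_1^{-1}\nu(t)lg_2)$ is $\lambda(l)C$, where $C$ is the coefficient of $x_\lambda$ in $g_2Rg_1^{-1}x_\lambda$. As $V_\lambda$ is irreducible, we can choose $g_1,g_2$ with $C\neq0$.

Lemma \ref{lim}, a) now gives transversality. Also $L$ acts on $\bigwedge^{top}\mk n$ by $\lambda$. After cancelling this factor we see that $\omega_{\mk a_L}\wedge l\,\omega_{\mk b_L}$ is a generator of $\bigwedge^{top}\mk l$ independent of $l$. This gives the direct sum, and formula \eqref{semi} for $L$ gives unimodularity. Lemma \ref{lim}, c) extends the result to all other choices of $g_1,g_2$.
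\end{proof}

By Bott's theorem \cite{Bott}, $\pi_3(L)$ is a free abelian group with a basis indexed by the simple ideals of $\mk l$. The basis elements are represented by the subgroups $SU(2)$ of long roots. So holomorphic and antiholomorphic automorphisms of $L$ permute this basis as they permute the ideals.

For a subalgebra $\mk k\subset\mk l$ let $\ol{\mk k}$ be its projection to $\mk z$. Let $\Lambda(\mk k)\subset\pi_3(L)$ be the image of $\pi_3$ of the simply connected group with Lie algebra $\mk k$. Neither changes when $\mk k$ is conjugated by $L$.

\begin{coro}\label{top}
We have $\mk z=\ol{\mk a_L}\oplus\ol{\mk b_L}$ and $\pi_3(L)=\Lambda(\mk a_L)\oplus\Lambda(\mk b_L)$.
\end{coro}
\begin{proof}
Let $\wt A,\wt B,\wt L$ be the simply connected groups of $\mk a_L,\mk b_L,\mk l$. By Theorem \ref{red} all orbits of $\wt A\times\wt B$ on $\wt L$ are open, with discrete stabilizers. So the orbit map $\wt A\times\wt B\to\wt L$ is a covering, hence a diffeomorphism. This proves the claim about $\pi_3$.

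A simply connected complex Lie group retracts to the compact form of its maximal semisimple subgroup. Let $\mk s_a,\mk s_b\subset\mk l'$ be maximal semisimple subalgebras of $\mk a_L,\mk b_L$. Comparing the top degrees of nonzero homology we get $\dim\mk s_a+\dim\mk s_b=\dim\mk l'$. Hence $\dim\ol{\mk a_L}+\dim\ol{\mk b_L}\leq\dim\mk z$, while these two subspaces span $\mk z$.
\end{proof}

\begin{prop}\label{clo}
Let $g_1,g_2$ be as in Theorem \ref{red}, and let $Z\in\mk g^*$ vanish on $[\mk a,\mk a]$ and $[\mk b,\mk b]$. Suppose that $\mu\in\mk z^*$ agrees with $g_1Z$ on $g_1\mk a\cap\mk p$, and with $g_2Z$ on $g_2\mk b\cap\mk p^-$. Then $\mu$ lies in the closure of $GZ$.
\end{prop}
\begin{proof}
Whenever $x\mk a\oplus y\mk b=\mk g$, let $Z(x,y)$ be the form equal to $xZ$ on $x\mk a$ and to $yZ$ on $y\mk b$. Then $x^{-1}y\in\Omega=AB$, so $xa=yb=g$ for some $a\in A$, $b\in B$. The restrictions of $Z$ to $\mk a$ and $\mk b$ are invariant under $A$ and $B$ respectively. Therefore $Z(x,y)=gZ$.

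Now take $x=\nu(t)g_1$ and $y=\nu(t)^{-1}g_2$. As $t\to0$, the subalgebras $x\mk a$ and $y\mk b$ tend to $\mk n^-\oplus\mk a_L$ and $\mk n\oplus\mk b_L$, which are complementary. So $Z(x,y)$ is defined for small $t$, and it tends to $\mu$ by Lemma \ref{lim}, b).
\end{proof}

\section{Existence of a hypercomplex structure}\label{exi}

We use the following part of \cite[\S\S 3, 4]{DT}. If $\delta(\mk g)=0$, the compact form of $\mk g$ has a hypercomplex structure such that $\mk g$ is the sum of the $I,J$-invariant subspaces
\begin{equation}\label{inv}
\mk h\oplus\bigoplus_{\gamma\in\Gamma}\big(\mk g(\gamma)\oplus\mk g(-\gamma)\big),\qquad \mk g(\alpha)\oplus\mk g(\alpha-\gamma).
\end{equation}
Here $\mk g(\alpha)$ is a root space, and in the second expression $\gamma\in\Gamma$ and $\alpha,\gamma-\alpha\in\Delta^+$. The first two propositions are easy variations of this structure, and we claim no priority for them (compare \cite{SSTV}, \cite{IT}).

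\begin{prop}\label{ex1}
If $\delta(\mk g)$ is even and nonnegative, then $\mk g$, regarded as a real Lie algebra, is hypercomplex.
\end{prop}
\begin{proof}
By \eqref{del} we can write $\mk g=\mk g_0\oplus\CC^{\delta(\mk g)}$ with $\delta(\mk g_0)=0$. On $\mk g_0$ we take the complex linear extensions of the operators $I,J$ of its compact form. Their Nijenhuis tensors vanish by linearity. The abelian summand is a sum of copies of $\CC^2=\HH$.
\end{proof}

\begin{prop}\label{ex2}
If $p+q$ is odd, then $\mk{su}(p,q)$ is hypercomplex.
\end{prop}
\begin{proof}
Let $p+q=2n+1$ with $q$ even. The stem of $\mk{sl}(2n+1,\CC)$ consists of the roots $e_j-e_{2n-j}$, $0\leq j<n$. Choose $s=\mathrm{diag}(s_0,\dots,s_{2n})$ with $s_j=s_{2n-j}=\pm1$ and exactly $q$ entries equal to $-1$. Conjugation by $s$ is a scalar on each of the subspaces \eqref{inv}, so it commutes with $I,J$. Hence $I,J$ commute with $X\mapsto-sX^*s$, and restrict to its fixed algebra $\mk{su}(p,q)$.
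\end{proof}

The next structure is not a twist of the compact one in this sense, and we have not found it in the literature.

\begin{prop}\label{ex3}
The Lie algebra $\mk{sl}(4k+1,\RR)$ is hypercomplex.
\end{prop}
\begin{proof}
The algebra is isomorphic to $\mk{gl}(4k+1,\RR)$ modulo scalars. Each class has a unique representative
$$\begin{pmatrix}A&b\\c&0\end{pmatrix},\qquad A\in\mathrm{End}\,\RR^{4k},\quad b\in\RR^{4k},\quad c\in(\RR^{4k})^*.$$
For a linear complex structure $Q$ on $\RR^{4k}$ put $\hat Q(A,b,c)=(QA,Qb,-cQ)$. Then $\hat Q^2=-1$, and anticommuting $Q_1,Q_2$ give anticommuting $\hat Q_1,\hat Q_2$.

Let $U\subset\CC^{4k}$ be the $i$-eigenspace of $Q$. The $i$-eigenspace of $\hat Q$ is given by the conditions $\mathrm{im}\,A\subset U$, $b\in U$, $c(U)=0$. The product of two such matrices is
$$\begin{pmatrix}AA'+bc'&Ab'\\0&0\end{pmatrix},$$
which satisfies the same conditions. So $\hat Q$ is integrable. It remains to take for $Q_1,Q_2$ the multiplications by two anticommuting unit quaternions on $\RR^{4k}=\HH^k$.
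\end{proof}

\section{The hypercomplex algebras}\label{nec}

Here we assume that $\mk g$ carries a pencil, and we prove that $\delta(\mk g)\geq0$. By \eqref{del}, $\delta(\mk g)$ is the trace of $w_0$ on $\mk h$. We compute it separately on $\mk h\cap\mk l'$ and on $\mk z$.

\subsection{The parabolic subalgebra of a pencil}

For $v\neq w$ let $D_{v,w}$ be the determinant of the splitting $\mk m_v\oplus\mk m_w$. It depends continuously on $(v,w)$, lies in a fixed finite dimensional space, and belongs to a single summand $\CC[G]_\lambda$. The pairs $v\neq w$ form a connected set, so $\lambda$ does not depend on the pair. From $D_{w,v}(g)=D_{v,w}(g^{-1})$ we get $w_0\lambda=-\lambda$. Hence
$$\dot w_0\,\mk p=\mk p^-,\qquad \dot w_0\,\mk l=\mk l.$$

By Theorem \ref{red}, for each $v$ there is $g_v\in G$ with $g_v\mk m_v$ transversal to $\mk p$. Let $\mk a_v$ be the reduction, and put
$$\mk z_v=\ol{\mk a_v}\subset\mk z,\qquad\Lambda_v=\Lambda(\mk a_v)\subset\pi_3(L).$$
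By Lemma \ref{lim}, c), $\mk z_v$ and $\Lambda_v$ do not depend on $g_v$. The subalgebra $\dot w_0g_w\mk m_w$ is transversal to $\mk p^-$, with reduction $\dot w_0\mk a_w$. So Corollary \ref{top} gives
\begin{equation}\label{two}
\mk z=\mk z_v\oplus w_0\mk z_w,\qquad\pi_3(L)=\Lambda_v\oplus w_0\Lambda_w\qquad(v\neq w).
\end{equation}
Applying this to three distinct points we see that $\dim\mk z_v=\frac12\dim\mk z$. One element $g_v$ serves for a whole neighbourhood of a given point, so $\mk z_v$ depends continuously on $v$.

\begin{prop}\label{ss}
No simple ideal of $\mk l$ is stable under $\dot w_0$. In particular the trace of $w_0$ on $\mk h\cap\mk l'$ is zero.
\end{prop}
\begin{proof}
The group $\pi_3(L)$ has countably many subgroups, so $\Lambda_v=\Lambda_w$ for some $v\neq w$. By \eqref{two} the involution $w_0$ exchanges two complementary subgroups of $\pi_3(L)$, so its trace is zero. This trace is the number of stable simple ideals.
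\end{proof}

\subsection{The centre of the Levi subalgebra}

The subspace $\mk z_v$ may really vary with $v$, so the argument just given does not apply to it. We use \eqref{sec} instead. Let $\mk z_v^\perp\subset\mk z^*$ be the annihilator of $\mk z_v$.

\begin{df}
We denote by $\Xi\subset\mk z^*$ the set of dominant characters $\mu$ of $P$ such that, for every $v$, the algebra $\mk m_v$ has an eigenvector in $V_\mu^*$.
\end{df}

\begin{lemma}\label{span}
For all but countably many $v$, the space $\mk z_v^\perp$ lies in the complex span of $\Xi$.
\end{lemma}
\begin{proof}
For each $\mu$ the set
\begin{equation}\label{inc}
\{(v,[\varphi])\in\PP^1\times\PP(V_\mu^*)\mid\mk m_v\varphi\subset\CC\varphi\}
\end{equation}
is a projective variety, so its projection to $\PP^1$ is finite or surjective. We take $v$ outside all the finite projections.

Put $\mk k=g_v\mk m_v$, and let $M$ be the Zariski closure of the connected subgroup with Lie algebra $\mk k$. The commutator subgroup $M'$ is algebraic, with Lie algebra $[\mk k,\mk k]\subset\mk k$ \cite[\S 7]{Bo}. An element of $\mk z_v^\perp$ vanishes on $\mk k\cap\mk p$, hence on the Lie algebra of $P\cap M'$. So it is a linear combination of characters $\eta$ of $P$ which are trivial on $P\cap M'$. It suffices to show that each such $\eta$ is a difference of two elements of $\Xi$.

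The restriction of $\eta$ to $P\cap M$ is a character of a closed subgroup of the commutative algebraic group $M/M'$. It therefore extends to a character $\chi$ of $M$. The set $PM$ is open in $G$, and $f(py)=\eta(p)\chi(y)$, for $p\in P$ and $y\in M$, defines a rational function on $G$.

Write $f=f_1/f_2$ with coprime $f_1,f_2\in\CC[G]$. As $\CC[G]$ is factorial and $P\times M$ is connected, $f_1$ and $f_2$ are eigenfunctions of $P\times M$. By the decomposition $\CC[G]=\bigoplus V_\mu^*\otimes V_\mu$ we have
$$f_j(g)=(g\varphi_j)(x_{\mu_j}),\qquad j=1,2,$$
where $\mu_j$ is a dominant character of $P$ and $\varphi_j\in V_{\mu_j}^*$ is an eigenvector of $M$. By the choice of $v$ we have $\mu_j\in\Xi$, and $\eta=\mu_2-\mu_1$.
\end{proof}

\begin{lemma}\label{fix}
For each $\mu\in\Xi$ there is $\mu'\in\mk z^*$ such that $w_0\mu'=\mu'$ and $\mu-\mu'\in\mk z_v^\perp$ for all $v$.
\end{lemma}
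\begin{proof}
Let $\varphi\in V_\mu^*$ be an eigenvector of $\mk m_v$, with character $\chi$. The function $g\mapsto(g\varphi)(x_\mu)$ is not identically zero. It is an eigenfunction for the group of $\mk p\times\mk m_v$, and the orbit of $g_v$ is open. So the function does not vanish at $g_v$. Invariance of the pairing between $V_\mu^*$ and $V_\mu$ then gives
\begin{equation}\label{char}
-g_v\chi=\mu\quad\text{on } g_v\mk m_v\cap\mk p.
\end{equation}

Choose a smooth projective curve $C$ mapping to the variety \eqref{inc}, such that the induced map $\pi:C\to\PP^1$ has degree $r>0$. The characters $\chi$ form a regular section of $\pi^*\mk m^*$. Its trace along $\pi$, divided by $-r$, is a regular section of $\mk m^*$. By \eqref{sec} this section is the restriction of a single form $Z\in\mk g^*$. On each $\mk m_v$ the form $Z$ is an average of forms $-\chi$. So $Z$ vanishes on $[\mk m_v,\mk m_v]$, and by \eqref{char} we have $g_vZ=\mu$ on $g_v\mk m_v\cap\mk p$.

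For $v\neq w$ we use \eqref{two} to define $\mu_{v,w}\in\mk z^*$ by
$$\mu_{v,w}=\mu\ \text{ on }\mk z_v,\qquad\mu_{v,w}=w_0\mu\ \text{ on }w_0\mk z_w.$$
Proposition \ref{clo}, with $g_1=g_v$ and $g_2=\dot w_0g_w$, shows that $\mu_{v,w}$ lies in the closure of $GZ$. By Chevalley's theorem it takes finitely many values. It is continuous in $(v,w)$, so it is a constant $\mu'$. By definition $\mu_{w,v}=w_0\mu_{v,w}$, whence $w_0\mu'=\mu'$.
\end{proof}

\begin{theorem}\label{ineq}
If a complex reductive Lie algebra $\mk g$ carries a pencil, then $\delta(\mk g)\geq0$.
\end{theorem}
\begin{proof}
Let $F\subset\mk z^*$ be the fixed space of $w_0$, and let $Y=\bigcap_v\mk z_v^\perp$. The space $Y+F$ is stable under $w_0$, because $y+w_0y\in F$ for every $y$. It contains $\Xi$ by Lemma \ref{fix}. By Lemma \ref{span} it contains $\mk z_v^\perp$ and $w_0\mk z_w^\perp$ for some $v\neq w$. By \eqref{two} these two spaces span $\mk z^*$, so $Y+F=\mk z^*$.

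As $\dim Y\leq\frac12\dim\mk z$, we get $\dim F\geq\frac12\dim\mk z$. Thus $\tr(w_0|\mk z)\geq0$. Together with Proposition \ref{ss} this gives $\tr(w_0|\mk h)\geq0$.
\end{proof}

\subsection{The classification}

We can now answer {\bf Problem A}.

\begin{theorem}\label{main1}
Let $\mk u$ be a real reductive Lie algebra, and let $d$ be the number of roots in the stem of $\mk u^\CC$. If $\mk u$ is hypercomplex, then $\rank\mk u^\CC=2d+4k$ for some integer $k\geq0$.

Consequently a complex reductive Lie algebra has a hypercomplex real form if and only if its compact form is hypercomplex.
\end{theorem}
\begin{proof}
Lemma \ref{pen} and Theorem \ref{ineq} give $\delta(\mk u^\CC)\geq0$. The dimension of $\mk u$ is divisible by 4, hence so is $\delta(\mk u^\CC)$, by \eqref{mod4}. The last statement follows from the criterion \eqref{rk} of \cite{DT}.
\end{proof}

\begin{coro}\label{cpx}
A complex reductive Lie algebra $\mk g$, regarded as a real one, is hypercomplex if and only if $\rank\mk g-2d$ is even and nonnegative.
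\end{coro}
\begin{proof}
The complexification is $\mk g\oplus\mk g$, and $\delta(\mk g\oplus\mk g)=2\delta(\mk g)$. Apply Theorem \ref{main1} and Proposition \ref{ex1}.
\end{proof}

Our result on {\bf Problem B} is the following.

\begin{theorem}\label{main2}
Let $\mk u$ be a real semisimple Lie algebra.

a) If $\mk u$ is hypercomplex, then each simple ideal of $\mk u$ is $\mk{su}(p,q)$ with $p+q$ odd, $\mk{sl}(2n+1,\CC)$, or $\mk{sl}(2n+1,\RR)$.

b) If $\mk u$ has no ideal $\mk{sl}(4k+3,\RR)$, $k\geq0$, then $\mk u$ is hypercomplex if and only if each of its simple ideals is $\mk{su}(p,q)$ with $p+q$ odd, $\mk{sl}(2n+1,\CC)$, or $\mk{sl}(4k+1,\RR)$.
\end{theorem}
\begin{proof}
By \eqref{del}, the inequality $\delta(\mk u^\CC)\geq0$ forces each simple ideal of $\mk u^\CC$ to be $\mk{sl}(2n+1,\CC)$. The real simple algebras whose complexification is a sum of such ideals are those listed in a). Part b) follows from a) and Propositions \ref{ex1}, \ref{ex2}, \ref{ex3}.
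\end{proof}

In particular no orthogonal, symplectic or exceptional simple group, real or complex, carries a left invariant hypercomplex structure, apart from those locally isomorphic to a group in a). Since $\mk{sl}(3,\RR)$ is not hypercomplex \cite{AGT}, the only simple algebras left open are $\mk{sl}(4k+3,\RR)$ with $k\geq1$. The next example shows that they cannot be excluded as ideals of reductive hypercomplex algebras.

\begin{ex}
The algebra $\mk{gl}(m,\HH)\oplus\mk{sl}(2m+1,\RR)$ is hypercomplex for every $m\geq1$.
\end{ex}
\begin{proof}
The group $GL(m,\HH)\times SL(2m+1,\RR)$ acts by $\HH$-linear maps on $\mathrm{Hom}_\RR(\RR^{2m+1},\HH^m)$. The group and the space both have dimension $8m^2+4m$. After complexification we get the action of $GL(2m,\CC)\times SL(2m+1,\CC)$ on pairs of $2m\times(2m+1)$ matrices. By Kronecker's classification of matrix pencils, this action has a dense open orbit. That orbit contains real points. The orbit map of such a point is a local diffeomorphism, and we pull back the flat hypercomplex structure.
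\end{proof}

\subsection{Complex product structures}

Ivanov and Tsanov \cite{IT} constructed complex product structures on $\mk{sl}(2n+1,\RR)$, $\mk{sl}(2n+1,\CC)$ and $\mk{su}(n+1,n)$. We show that their list is complete.

\begin{theorem}\label{main3}
A real semisimple Lie algebra $\mk u$ carries a complex product structure if and only if each of its simple ideals is $\mk{sl}(2n+1,\RR)$, $\mk{sl}(2n+1,\CC)$ or $\mk{su}(n+1,n)$.
\end{theorem}
\begin{proof}
Sufficiency is the result of \cite{IT}. Conversely, by Lemma \ref{pen} and Theorem \ref{ineq} the simple ideals are as in Theorem \ref{main2}, a). It remains to show that $|p-q|=1$ for each ideal $\mk{su}(p,q)$.

Let $\tau$ be the conjugation of $\mk g=\mk u^\CC$. As in Proposition \ref{ss}, choose $v\neq w$ in $\RR\PP^1$ with $\Lambda_v=\Lambda_w$. Let $Z\in\mk g^*$ be equal to $-\tr\ad_{\mk m_v}$ on $\mk m_v$ and to $\tr\ad_{\mk m_w}$ on $\mk m_w$. This form is real on $\mk u$.

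An element $y\in g_v\mk m_v\cap\mk p$ has trace $-\lambda(y)$ on $\mk g/\mk p$, and trace zero on the unimodular algebra $\mk a_v$. So $g_vZ=\lambda$ on $g_v\mk m_v\cap\mk p$. Similarly $\dot w_0g_wZ=\lambda$ on $\dot w_0g_w\mk m_w\cap\mk p^-$. By Proposition \ref{clo}, $\lambda$ is conjugate to the semisimple part of $Z$. After conjugating $\mk h$ and $\Delta^+$ we may therefore assume that the element $H\in\mk h$ dual to $\lambda$ lies in $\mk u$. Then $\ad H$ has real eigenvalues, its kernel is $\mk l$, and $\mk p,\mk l$ are $\tau$-stable.

The subalgebra $\tau(g_v\mk m_v)$ is conjugate to $\mk m_v$ and transversal to $\mk p$. Hence $\tau\Lambda_v=\Lambda_v$. The simple ideals of $\mk l$ correspond to the components of $\Pi_L$. They are permuted by $w_0$ through $\star$, and by $\tau$ through the diagram involution of the real form $\mk u$. These two permutations commute, and they coincide on the diagram of $\mk{su}(p,q)$.

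By \eqref{two}, $w_0\tau$ exchanges the complementary subgroups $\Lambda_v$ and $w_0\Lambda_v$ of $\pi_3(L)$. So it fixes no simple ideal of $\mk l$. It follows that $\Pi_L$ does not meet the diagram of $\mk{su}(p,q)$.

Thus the component of $H$ in $\mk{su}(p,q)$ has $p+q$ distinct real eigenvalues on $\CC^{p+q}$, placed symmetrically about $0$. The eigenvectors with positive eigenvalues span an isotropic subspace of dimension $(p+q-1)/2$. Hence $|p-q|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} A. Andrada, A. Garrone, A. Tolcachier, Hypercomplex structures on special linear groups, arXiv:2408.14715.

\bibitem{AS} A. Andrada, S. Salamon, Complex product structures on Lie algebras, Forum Math. 17 (2005); arXiv:math/0305102.

\bibitem{BGP} L. Bedulli, A. Gori, F. Podest\`a, Homogeneous hypercomplex structures and the Joyce's construction, arXiv:1004.5238.

\bibitem{Bo} A. Borel, Linear Algebraic Groups, 2nd ed., Springer, 1991.

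\bibitem{Bott} R. Bott, An application of the Morse theory to the topology of Lie groups, Bull. Soc. Math. France 84 (1956).

\bibitem{BLV} M. Brion, D. Luna, Th. Vust, Espaces homog\`enes sph\'eriques, Invent. Math. 84 (1986).

\bibitem{DT} G. Dimitrov, V. Tsanov, Homogeneous hypercomplex structures I - the compact Lie groups, arXiv:1005.0172.

\bibitem{DT2} G. Dimitrov, V. Tsanov, Homogeneous hypercomplex structures II - coset spaces of compact Lie groups, arXiv:1204.5222.

\bibitem{IT} S. Ivanov, V. Tsanov, Complex product structures on some simple Lie groups, arXiv:math/0405584.

\bibitem{Jo} D. Joyce, Compact hypercomplex and quaternionic manifolds, J. Differential Geom. 35 (1992), 743--761.

\bibitem{KM} J. Kwong, A. Mainenti, Invariant complex structures on $SL(2,\CC)$, arXiv:2607.20024.

\bibitem{On} A. L. Onishchik, Decompositions of reductive Lie groups, Math. USSR Sbornik 9 (1969).

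\bibitem{Po} V. L. Popov, Contraction of the actions of reductive algebraic groups, Math. USSR Sbornik 58 (1987).

\bibitem{Sn} D. Snow, Invariant complex structures on reductive Lie groups, J. Reine Angew. Math. 371 (1986).

\bibitem{SSTV} Ph. Spindel, A. Sevrin, W. Troost, A. Van Proeyen, Extended supersymmetric $\sigma$-models on group manifolds I, Nuclear Phys. B 308 (1988).

\end{thebibliography}

\end{document}
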